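\documentclass[onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{First-Order Conformal Curvature Invariants for the Horizons\\
of Conformally Stationary Black Holes in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge4$ we give an explicit conformally covariant scalar, polynomial in the Weyl tensor and its first derivative, that vanishes on the horizon of every black hole conformal to a stationary one with constant surface gravity. Neither the conformal factor nor the cohomogeneity has to be known. For Kerr-NUT-(A)dS metrics it changes sign at generic points of a nondegenerate horizon. We prove that a polynomial invariant vanishes on all stationary horizons if and only if it vanishes on all rotation axes. In 4D our invariant therefore has the smallest zero set possible on the Kerr-NUT-(A)dS family. For metrics conformal to Kerr-(A)dS we give a second invariant that vanishes on the horizons and nowhere else.
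\end{abstract}

\maketitle

An event horizon is defined by the causal structure of the whole spacetime, and in general no local measurement can locate it. The Killing horizon of a stationary black hole is an exception. Following examples for the Schwarzschild and Kerr metrics \cite{KLA,AL}, Page and Shoom \cite{PS} showed that in a spacetime of local cohomogeneity $k$, the wedge product of the gradients of $k$ scalar polynomial curvature invariants (SPIs) has zero norm on the horizon.

A conformal transformation $\hat g_{ab}=e^{2U}g_{ab}$ preserves the causal structure and can make a stationary black hole dynamical \cite{SD}, but it moves the zeros of these invariants. When $U$ is unknown one needs an invariant that is conformally covariant, meaning that it is multiplied by $e^{kU}$ for some weight $k$. McNutt and Page \cite{MP} found one for metrics conformal to static spherical black holes:
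\begin{equation}
J_n=2(n-1)I_1I_3-8(n-2)I_1I_{3a}+(n-3)I_5 , \label{Jn}
\end{equation}
where $n$ is the dimension, $I_1=C_{abcd}C^{abcd}$, $I_3=C_{abcd;e}C^{abcd;e}$, $I_{3a}=C_{abcd;e}C^{ebcd;a}$ and $I_5=I_{1;e}I_1{}^{;e}$. They left open whether some invariant works for all conformally stationary black holes, and whether $J_n$ is covariant for all metrics when $n>4$.

The closest later work is by McNutt \cite{McN}, who applied the Page--Shoom construction to conformal invariants. The resulting invariant must be chosen according to the cohomogeneity, and for Kerr it contains second derivatives of the Weyl tensor. In higher dimensions the method is conditional on the existence of enough independent conformal invariants. The discriminant invariants of Coley, McNutt and Shoom \cite{CMS,CM} do not need the cohomogeneity. However, the 4D Weyl discriminant is identically zero for Kerr, and the discriminants they form from $C_{abcd;e}$ are not conformally covariant. Other approaches use an adapted frame \cite{Brooks,LDC}, a family of hypersurfaces \cite{TT}, or the Killing algebra \cite{MS}.

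By a \emph{stationary horizon} we mean a Killing horizon whose surface gravity $\kappa$ is constant, possibly zero. Constancy is automatic for bifurcate horizons, for static and for circular stationary axisymmetric black holes, and under the Einstein equation with the dominant energy condition \cite{RW}. We call an SPI \emph{universal} if it vanishes on every stationary horizon of every smooth metric of the given dimension. A universal SPI that is conformally covariant also vanishes on the horizon of $\hat g_{ab}$, for any $U$ that is smooth there. Our main result is the following.

\begin{theorem}\label{main}
For each $n\ge4$, the invariant $K_n$ defined by \eqref{K4} and \eqref{Kn} is a polynomial in the Weyl tensor and its first covariant derivative, is conformally covariant for all metrics, and is universal. For the Kerr-NUT-(A)dS metrics it is given by \eqref{KKerr} and \eqref{Kproduct}. Under the conditions on the parameters stated there, it has a simple zero on a dense open subset of each nondegenerate horizon.
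\end{theorem}

We treat $n=4$ first and $n\ge5$ in Sec.~\ref{higher}, where we also prove that $J_n$ is always covariant. Section~\ref{axes} characterizes all universal invariants, which shows how far Theorem~\ref{main} can be improved.

Call $p$ a \emph{boost point} if a local one-parameter group of isometries fixes $p$ and acts on $T_pM$ by the boosts of a timelike 2-plane. Call it an \emph{axis point} if the same holds with the rotations of a spacelike 2-plane. The following lemma takes the place of the Euclidean argument of \cite{MP}. It uses the scaling of the near-horizon limit \cite{KL}, and is a form of the known fact that the curvature and its derivatives are of type II on such horizons \cite{PZ,CM}.

\begin{lemma}\label{limit}
Let $p$ lie on a stationary horizon of $g$. There is a metric $g_0$ near $p$ for which $p$ is a boost point, such that every SPI has the same value at $p$ for $g$ and $g_0$.
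\end{lemma}

To prove this, take Gaussian null coordinates in which the Killing generator is $\partial_t$, the horizon is $z=0$, and $p$ is the origin:
\begin{equation}
g=2\,dt\,dz-z(2\kappa+zf)\,dt^2+2zh_A\,dt\,dx^A+\gamma_{AB}\,dx^Adx^B .
\end{equation}
The functions $f,h_A,\gamma_{AB}$ depend smoothly on $(z,x)$. Put $u=ze^{-\kappa t}$ and $w=(e^{\kappa t}-1)/\kappa$, with $w=t$ if $\kappa=0$. Then
\begin{equation}
g=2\,du\,dw-fu^2dw^2+2h_Au\,dw\,dx^A+\gamma_{AB}\,dx^Adx^B,\qquad z=u+\kappa uw .
\end{equation}
The map
\begin{equation}
(u,w)\mapsto(\epsilon u,\,w/\epsilon) \label{scaling}
\end{equation}
fixes $p$, and its only effect on the metric is to replace $z$ by $\epsilon u+\kappa uw$. The value of an SPI at $p$ is independent of $\epsilon>0$. As $\epsilon\to0$ the metrics converge, with all derivatives, to the metric $g_0$ with $z=\kappa uw$, which is invariant under \eqref{scaling}. This proves the lemma. Hence an SPI that vanishes at all boost points is universal.

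In 4D, let $\cC_{abcd}=\frac12(C_{abcd}-iC^*_{abcd})$. We regard it as the trace-free operator $X_{ab}\mapsto\frac12\cC_{ab}{}^{cd}X_{cd}$ on the three-dimensional space of self-dual bivectors. We shall use
\begin{align}
\cI&\equiv\tfrac16\tr\cC^2,\qquad \cJ\equiv-\tfrac16\tr\cC^3,\\
v_a&\equiv\cI_{;a}+\tfrac23\,\cC_a{}^{bcd}\,\cC^e{}_{bcd;e}, \label{v}\\
T^{abcd}&\equiv4\,\cC^{aecf}\,\bar\cC^b{}_e{}^d{}_f,\\
\cT^{abcd}&\equiv\tfrac16|\cJ|^2g^{(ab}g^{cd)}-\tfrac1{36}|\cI|^2\,T^{abcd},
\end{align}
where $T^{abcd}$ is the Bel--Robinson tensor. Our invariant is the real scalar
\begin{equation}
K_4\equiv\cT^{abcd}\,v_av_b\bar v_c\bar v_d . \label{K4}
\end{equation}

The weights of $\cI$, $\cJ$, $T^{abcd}$ and $\cT^{abcd}$ are $-4$, $-6$, $-8$ and $-16$. In any dimension the divergence $D_{bcd}\equiv C^a{}_{bcd;a}$ transforms as
\begin{equation}
\hat D_{bcd}=D_{bcd}+(n-3)\,U_{;a}C^a{}_{bcd}, \label{Dlaw}
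\end{equation}
and in 4D the same law holds for the self-dual part. Since $\cC_{acde}\cC_b{}^{cde}=6\cI g_{ab}$, the second term of \eqref{v} acquires a term $4\cI U_{;a}$, which cancels the term $-4\cI U_{;a}$ acquired by the first. This use of the divergence to recover $U_{;a}$ goes back to Kozameh, Newman and Tod \cite{KNT}. Thus $\hat v_a=e^{-4U}v_a$ and, for every metric,
\begin{equation}
\hat K_4=e^{-32U}K_4 .
\end{equation}

It remains to evaluate $K_4$ at a boost point. Write $x=x_\parallel+x_\perp$ for the parts of a vector along and orthogonal to the boost plane. Choose a basis $F_1,F_2,F_3$ of self-dual bivectors that satisfy $F_iF_j+F_jF_i=2\delta_{ij}$ as endomorphisms, with $\re F_1$ the boost generator. Then $F_1\bar F_1x=x_\parallel-x_\perp$. The boost acts on $F_1$ and $F_2\pm iF_3$ with three distinct eigenvalues. As $\cC$ commutes with the boost and is symmetric and trace-free,
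\begin{equation}
\cC=-\tfrac12\sum_i\psi_i\,F_i\otimes F_i,\qquad(\psi_1,\psi_2,\psi_3)=(-2\psi,\psi,\psi). \label{typeD}
\end{equation}
This is the general Weyl tensor of type D or O, and it has $\cI=\psi^2$ and $\cJ=\psi^3$.

For the tensor \eqref{typeD} we have $T^{abcd}x_ax_bx_cx_d=\sum_{ij}\psi_i\bar\psi_jM_{ij}^2$, where $M_{ij}=(F_ix)\cdot(\bar F_jx)$. If $x$ is not null, each of the triples $F_ix$ and $\bar F_jx$ is an orthogonal basis of the complement of $x$, with squared norms $-x\cdot x$. Every row and every column of the matrix $(M_{ij}^2)$ therefore sums to $(x\cdot x)^2$. Writing $\psi_i=\psi(1-3\delta_{i1})$ gives
\begin{equation}
T^{abcd}x_ax_bx_cx_d=|\psi|^2\left[9(x_\parallel^2-x_\perp^2)^2-3(x\cdot x)^2\right],
\end{equation}
and hence
\begin{equation}
\cT^{abcd}x_ax_bx_cx_d=|\psi|^6\,x_\parallel^2\,x_\perp^2 . \label{quartic}
\end{equation}
By polarization,
\begin{equation}
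K_4=\tfrac13|\psi|^6\left[\re\big(v_\parallel^2\,\bar v_\perp^2\big)+2(v_\parallel\cdot\bar v_\parallel)(v_\perp\cdot\bar v_\perp)\right]. \label{KD}
\end{equation}
At a boost point $v$ is also boost invariant, so $v_\parallel=0$ and $K_4=0$. By Lemma~\ref{limit}, $K_4$ is universal.

\section{Examples in 4D}\label{examples}

Consider any metric conformal to one of Carter's form \cite{Exact,GP},
\begin{equation}
d\hat s^2=e^{2U}\left[-\frac{\Delta_r}{\Sigma}(dt+y^2d\phi)^2+\frac{\Delta_y}{\Sigma}(dt-r^2d\phi)^2+\frac{\Sigma}{\Delta_r}dr^2+\frac{\Sigma}{\Delta_y}dy^2\right], \label{Carter}
\end{equation}
where $\zeta=r+iy$, $\Sigma=|\zeta|^2$, and the functions $\Delta_r(r)$, $\Delta_y(y)$ and $U(t,r,y,\phi)$ are arbitrary. The Pleba\'nski--Demia\'nski metrics are of this form. Unhatted quantities refer to the metric in brackets. Its Weyl tensor has the form \eqref{typeD}, with $dr$ in the timelike principal plane and $dy$ in the spacelike one.

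The Kerr-NUT-(A)dS metrics have
\begin{equation}
\Delta_r=k_0-2mr+k_2r^2-\tfrac13\Lambda r^4,\qquad
\Delta_y=k_0+2ly-k_2y^2-\tfrac13\Lambda y^4 . \label{onshell}
\end{equation}
For them, with a suitable orientation, $\psi=\psi_*\zeta^{-3}$. The constant $\psi_*$ satisfies $|\psi_*|^2=m^2+l^2$ and is real when $l=0$.

To find $v$ for general $\Delta_r$ and $\Delta_y$, let $\cC_0$ be the tensor \eqref{typeD} with $\zeta^{-3}$ in place of $\psi$. Its divergence at a point depends only on the values of $\Delta_r,\Delta_r',\Delta_y,\Delta_y'$ there. By the Bianchi identity it vanishes for \eqref{onshell} when $\psi_*\neq0$, and so by continuity for all parameter values. Since $\Sigma\ne0$, the constants $k_0,k_2,m,l$ can be chosen to match any four such values. Hence $\cC_0$ is always divergence-free. Substituting $\cC=\psi\zeta^3\cC_0$ in \eqref{v} gives, where $\psi\ne0$,
\begin{equation}
v=d(\psi^2)+4\psi^2\,d\ln(\psi\zeta^3)=6\psi^2d\chi,\qquad\chi\equiv\ln(\psi\zeta^2).
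\end{equation}
With $dr\cdot dr=\Delta_r/\Sigma$ and $dy\cdot dy=\Delta_y/\Sigma$, Eq.~\eqref{KD} becomes
\begin{equation}
\hat K_4=432\,e^{-32U}|\psi|^{14}\,\frac{\Delta_r\Delta_y}{\Sigma^2}
\left[\re\big(\chi_{,r}^2\,\bar\chi_{,y}^2\big)+2|\chi_{,r}\chi_{,y}|^2\right].
\end{equation}
The bracket is at least $|\chi_{,r}\chi_{,y}|^2$. So $\hat K_4$ has the sign of $\Delta_r\Delta_y$ wherever $\psi$, $\chi_{,r}$ and $\chi_{,y}$ are nonzero.

For Kerr-NUT-(A)dS with $m^2+l^2\neq0$ we have $d\chi=-d\zeta/\zeta$, and the bracket equals $\Sigma^{-2}$. Therefore
\begin{equation}
\hat K_4=432\,e^{-32U}(m^2+l^2)^7\,\frac{\Delta_r\Delta_y}{\Sigma^{25}} . \label{KKerr}
\end{equation}
The zeros are exactly the horizons $\Delta_r=0$ and the axes $\Delta_y=0$. On a nondegenerate horizon the zero is simple away from the axes. This completes the proof of Theorem~\ref{main} for $n=4$.

Page and Shoom \cite{PS} asked for an SPI that vanishes on the horizon without also vanishing on the axis. For the Kerr-(A)dS family, which has $l=0$, $k_0=a^2$, $k_2=1-\Lambda a^2/3$ and $y=a\cos\theta$, there is a conformally covariant one, of weight $-58$:
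\begin{equation}
E_4\equiv\re\left[\bar\cI^{\,7}(v\cdot v)^3\right]+|\cI|^4|\cJ|^2(v\cdot\bar v)^3 .
\end{equation}
For this family $v=\alpha\,d\zeta$ with $\alpha=-6m^2\zeta^{-7}$, so that
\begin{equation}
v\cdot v=\alpha^2\,\frac{\Delta_r-\Delta_y}{\Sigma},\qquad
v\cdot\bar v=|\alpha|^2\,\frac{\Delta_r+\Delta_y}{\Sigma}.
\end{equation}
Both $\bar\cI^{\,7}\alpha^6$ and $|\cI|^4|\cJ|^2|\alpha|^6$ equal $6^6m^{26}\Sigma^{-42}$. Adding the two cubes gives
\begin{equation}
\hat E_4=2\cdot6^6\,e^{-58U}m^{26}\,\frac{\Delta_r\,(\Delta_r^2+3\Delta_y^2)}{\Sigma^{45}} . \label{EKerr}
\end{equation}
For $m\ne0$ and all $a$, $\Lambda$ and $U$, the invariant $\hat E_4$ has the sign of $\Delta_r$ at every point, so \emph{it vanishes on the horizons and nowhere else}. By continuity \eqref{EKerr} also holds for $a=0$, with $y=\Delta_y=0$, which covers the Sultana--Dyer metric \cite{SD}.

\section{Horizons and Axes}\label{axes}

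The invariant $K_4$ is universal but vanishes on the axis, while $E_4$ avoids the axis but is adapted to one family. No SPI has both advantages.

\begin{theorem}\label{char}
For an SPI $\cP$ of any order in dimension $n\ge4$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cP$ is universal;
\item[(ii)] $\cP$ vanishes on the event horizon of every stationary, asymptotically flat black hole with a bifurcate Killing horizon, no field equations being imposed;
\item[(iii)] $\cP$ vanishes at every boost point of every metric;
\item[(iv)] $\cP$ vanishes at every axis point of every metric.
\end{enumerate}
\end{theorem}

Lemma~\ref{limit} shows that (iii) implies (i), and (ii) is a special case of (i). For the other implications we use normal coordinates at $p$, in which isometries fixing $p$ are linear. The value of $\cP$ at $p$ is a polynomial function on a finite-dimensional space $\mathcal V$ of Taylor coefficients of the metric. We may replace the metric by its Taylor polynomial, which keeps any linear symmetry.

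Assume (ii), and let $p$ be a boost point. A polynomial metric invariant under \eqref{scaling} has the form
\begin{equation}
2f_0\,du\,dw+f_1w^2du^2+f_2u^2dw^2+2(h_Aw\,du+h'_Au\,dw)\,dx^A+\gamma_{AB}\,dx^Adx^B, \label{boostform}
\end{equation}
with coefficients depending on $s=uw$ and $x$, and with $f_0=1$ and $\gamma_{AB}=\delta_{AB}$ at the origin. The Schwarzschild--Tangherlini metric has the same form in Kruskal coordinates about a point of its bifurcation sphere. Interpolate between the two with a cutoff function of $(s,x)$, so that the result is \eqref{boostform} near $s=x=0$ and is Schwarzschild--Tangherlini outside $|s|,|x|<\delta$.

Every point of the modified region can be boosted into $|u|,|w|\le\sqrt\delta$. There the components of both metrics differ from the flat ones by $O(\sqrt\delta)$, so the new metric is Lorentzian for small $\delta$. The Killing field $\xi=w\partial_w-u\partial_u$ has squared norm $-2f_0s+(f_1+f_2)s^2$. For small $\delta$ it is therefore timelike throughout the exterior $u,w>0$. Every exterior point can then signal to infinity, along a curve that follows $\xi$ while drifting slowly outward. The hypersurfaces $u=0$ and $w=0$ remain null and form a bifurcate Killing horizon, which future-directed causal curves cross in one direction only. The event horizon is thus $u=0$, $w>0$. By (ii), $\cP$ vanishes there, and by continuity it vanishes at $p$. This proves (iii).

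The equivalence of (iii) and (iv) rests on the invariance of SPIs under complex frame rotations, which is familiar from the study of Wick rotations \cite{HC,HH}. The polynomial $\cP$ on $\mathcal V$ is invariant under proper Lorentz transformations, so its extension to $\mathcal V\otimes\mathbb C$ is invariant under $SO(n,\mathbb C)$. Let $B$ and $R$ be unit generators of a boost and of a plane rotation. Conditions (iii) and (iv) say that $\cP$ vanishes on the subspaces of $\mathcal V$ annihilated by $B$ and by $R$, respectively. A polynomial vanishes on a real subspace if and only if it vanishes on its complexification. Now $B$ and $iR$ have the same matrix in suitable complex orthonormal frames, and these frames can be given the same orientation because $n>2$. So $B$ and $iR$ are conjugate under $SO(n,\mathbb C)$, and so are the two complexified subspaces. This proves the theorem.

Two consequences follow at once. First, every zero of \eqref{KKerr} is a zero of every universal invariant of the Kerr-NUT-(A)dS metric, so the zero set of $K_4$ is the smallest possible. Second, every point of a spherically symmetric spacetime is an axis point, so \emph{every universal SPI vanishes identically in spherical symmetry}. In particular, no universal invariant reduces to a nonzero multiple of $J_n$ on the Schwarzschild metric. The general invariant sought in \cite{MP} can only complement $J_n$.

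For 4D Einstein metrics, first derivatives of the Weyl tensor are enough whenever any universal invariant is of use. Define the trace-free operator $\cN\equiv\cI\,\cC^2+\cJ\,\cC-2\cI^2$ on self-dual bivectors, regarded as a tensor in the same way as $\cC$. Let
\begin{equation}
H_4\equiv\cN^{aecf}\bar\cN^b{}_e{}^d{}_f\,v_av_b\bar v_c\bar v_d,\qquad
K_4'\equiv\cT^{abcd}v_av_bv_c\bar v_d,\qquad
K_4''\equiv\cT^{abcd}v_av_bv_cv_d ,
\end{equation}
which have weights $-36$, $-32$ and $-32$. The sum of squares
\begin{equation}
Z_4\equiv|\cI|^{12}\,|\cI^3-\cJ^2|^2+H_4^2+|\cI|^2\left(K_4^2+|K_4'|^2+|K_4''|^2\right)
\end{equation}
is conformally covariant of weight $-72$. At a boost point $\cI^3=\cJ^2$, $\cN=\psi^2(\cC+2\psi)(\cC-\psi)=0$ and $v_\parallel=0$. With \eqref{quartic}, this shows that $Z_4$ is universal.

\begin{theorem}\label{Einstein}
Let $g$ be a 4D Einstein metric with $\cI\neq0$ on an open set $O$. The following are equivalent:
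\begin{enumerate}
\item[(a)] $Z_4$ vanishes identically on $O$;
\item[(b)] a dense subset of $O$ is covered by open sets on which $g$ is Kundt or locally rotationally symmetric;
\item[(c)] every universal SPI, of any order, vanishes identically on $O$.
\end{enumerate}
\end{theorem}

Here a Kundt metric is one with a geodesic null congruence free of expansion, shear and twist. Local rotational symmetry means that every point is an axis point. Since $Z_4$ is universal, (c) implies (a).

Assume (a). Then $\cI^3=\cJ^2\neq0$, so the Weyl tensor is of type II or D. The Einstein equation gives $v=d\cI$. We use Newman--Penrose notation \cite{Exact}. By the Goldberg--Sachs theorem a repeated principal null direction $\ell$ is geodesic and shear-free, and the Bianchi identity $D\Psi_2=3\rho\Psi_2$ gives $\ell\cdot v=6\rho\,\cI$.

On the open set where the type is II, $\cC$ is \eqref{typeD} plus $\nu\,(\ell\wedge m)\otimes(\ell\wedge m)$, with $\nu$ a nonzero multiple of $\Psi_4$. Then $\cN=3\psi^3\nu\,(\ell\wedge m)\otimes(\ell\wedge m)$ and
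\begin{equation}
H_4=9|\psi|^6|\nu|^2\,|\ell\cdot v|^4 .
\end{equation}
So $\rho=0$, and the metric is Kundt there.

In the interior of the type D set, $K_4=K_4'=K_4''=0$ says that \eqref{quartic} vanishes for $x=\re(zv)$ for all complex $z$. The right side of \eqref{quartic} is a nonzero multiple of $(\ell\cdot x)(n\cdot x)\,x_\perp^2$, where $\ell$ and $n$ are the two repeated principal null directions. At each point one of these three factors must vanish for all $z$. The closed sets $\ell\cdot v=0$, $n\cdot v=0$ and $v_\perp=0$ therefore cover the region, and the union of their interiors is dense in it. In the first two interiors the metric is Kundt. In the third, the identities $\delta\Psi_2=3\tau\Psi_2$ and $\bar\delta\Psi_2=-3\pi\Psi_2$ give $\tau=\pi=0$. The remaining components of $C_{abcd;e}$ are multiples of $\rho\Psi_2$, $\mu\Psi_2$ and their conjugates, which have spin weight zero. A type D metric whose Riemann tensor and its first derivative are everywhere invariant under a spatial rotation is locally rotationally symmetric \cite{GW,MacC}. This proves (b).

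Assume (b). In the rotationally symmetric regions every universal SPI vanishes by Theorem~\ref{char}. An Einstein Kundt metric can be written, about any point, as
\begin{equation}
2\,du\,(dw+H\,du+W_A\,dx^A)+\gamma_{AB}(u,x)\,dx^Adx^B,
\end{equation}
with $W_A$ at most linear and $H$ at most quadratic in $w$ \cite{PodZ}. Under \eqref{scaling} this converges to a boost-invariant metric as $\epsilon\to0$. As in Lemma~\ref{limit}, each SPI at the origin equals its value at a boost point, so the universal ones vanish. Continuity gives (c), and the theorem is proved.

In the rotationally symmetric case another first-order invariant is available, namely $v\cdot v$, of weight $-10$. When $v_\perp=0$ it equals $-2(\ell\cdot v)(n\cdot v)$, which vanishes on an open set only if the metric is Kundt on some open set. It does vanish on a stationary horizon, because the Killing generator is a repeated principal null direction \cite{CM} and is orthogonal to $v=d\cI$. Now let $\hat g$ be conformal to an analytic Einstein metric that is not Kundt on any open set. Then, near any point of a stationary horizon with $\cI\ne0$, one of $\hat Z_4$ and $|\hat v\cdot\hat v|^2$ vanishes on the horizon and is nonzero on a dense open set.

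\section{Stationary Spacetimes in Higher Dimensions}\label{higher}

For $n\ge5$ the tensor $L_{ab}\equiv C_{acde}C_b{}^{cde}$ need not be proportional to the metric, and we use it in place of the Bel--Robinson tensor. Define
\begin{equation}
Y_a\equiv\frac{C_a{}^{bcd}D_{bcd}}{n-3},\qquad
V_a\equiv L_a{}^bI_{1;b}+4I_1Y_a,\qquad W^a{}_b\equiv V^aV_b .
\end{equation}
By \eqref{Dlaw}, $\hat Y_a=e^{-4U}(Y_a+L_a{}^bU_{;b})$, while $\hat I_{1;b}=e^{-4U}(I_{1;b}-4I_1U_{;b})$. Hence $V_a$ has weight $-8$, and the endomorphisms $L$ and $W$ have weights $-4$ and $-18$. On the $n(n-1)/2$-dimensional space of antisymmetric endomorphisms $A$, consider the linear maps
\begin{equation}
G_0(A)=[L,[L,A]],\qquad G_1(A)=WA+AW .
\end{equation}
Write $n=2N+\varepsilon$ with $\varepsilon\in\{0,1\}$, and set
\begin{equation}
K_n\equiv\text{the coefficient of $\eta^N$ in }\det(G_0+\eta\,G_1). \label{Kn}
\end{equation}
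This SPI is conformally covariant, of weight $-4n(n-1)-10N$. The constant term of the same determinant is the discriminant of $L$ used in \cite{CMS}.

At a boost point the generator $B$ satisfies $[L,B]=0$ and $BV=0$. It therefore lies in the kernel of $G_0+\eta G_1$ for every $\eta$, and $K_n=0$. By Lemma~\ref{limit}, $K_n$ is universal.

We now evaluate $K_n$ on the Kerr-NUT-(A)dS metrics \cite{CLP}, using the curvature computed in \cite{HHOY}. These Einstein metrics depend on $N$ coordinates $x_\mu$. They have an orthonormal coframe $e^\mu,e^{\hat\mu}$, together with $e^0$ if $\varepsilon=1$, in which
\begin{equation}
e^\mu=\frac{dx_\mu}{\sqrt{Q_\mu}},\qquad Q_\mu=\frac{X_\mu}{\Gamma_\mu},\qquad
\Gamma_\mu=\prod_{\nu\ne\mu}(x_\mu^2-x_\nu^2),\qquad
X_\mu=\sum_{j=\varepsilon}^Nc_{2j}x_\mu^{2j}+b_\mu x_\mu^{1-\varepsilon}+\varepsilon\frac{(-1)^Nc}{x_\mu^2}.
\end{equation}
In Lorentzian signature $x_N=ir$ and the frame is complex, which does not affect \eqref{Kn}. Horizons lie at the roots $r=r_H$ of $X_N$. We assume
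\begin{equation}
r_H\neq0,\qquad b_N\ne b_j\quad\text{for all }j<N. \label{generic}
\end{equation}
This includes the event horizons of the Myers--Perry-(A)dS black holes whose rotation parameters are nonzero and of distinct magnitudes, since for them $b_N-b_j$ is a nonzero multiple of the mass.

Let $q=\sum_\mu b_\mu x_\mu^{1-\varepsilon}/\Gamma_\mu$, and let a comma denote $\partial/\partial x_\mu$. By Eqs.~(2.21) and (3.12) of \cite{HHOY}, the nonzero Weyl components are, up to index symmetries and with $\mu\ne\nu$ and no sums,
\begin{align}
C_{\mu\hat\mu\mu\hat\mu}&=k_\mu\equiv-\tfrac12q_{,\mu\mu},\nonumber\\
C_{\mu0\mu0}=C_{\hat\mu0\hat\mu0}&=o_\mu\equiv-\frac{q_{,\mu}}{2x_\mu},\nonumber\\
C_{\mu\nu\mu\nu}=C_{\mu\hat\nu\mu\hat\nu}=C_{\hat\mu\hat\nu\hat\mu\hat\nu}&=s_{\mu\nu}\equiv-\frac{x_\mu q_{,\mu}-x_\nu q_{,\nu}}{2(x_\mu^2-x_\nu^2)},\label{Weyl}\\
C_{\mu\nu\hat\mu\hat\nu}=C_{\mu\hat\nu\nu\hat\mu}=\tfrac12C_{\mu\hat\mu\nu\hat\nu}&=\tilde s_{\mu\nu}\equiv\frac{x_\mu q_{,\nu}-x_\nu q_{,\mu}}{2(x_\mu^2-x_\nu^2)}.\nonumber
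\end{align}
This tensor is invariant under the rotations of each plane $e^\mu\wedge e^{\hat\mu}$. So $L$ is diagonal, with eigenvalue $\lambda_\mu$ on that plane and $\lambda_0$ on $e^0$:
\begin{equation}
\lambda_\mu=2k_\mu^2+\sum_{\nu\ne\mu}\left(4s_{\mu\nu}^2+12\tilde s_{\mu\nu}^2\right)+2\varepsilon o_\mu^2,\qquad
\lambda_0=4\sum_\mu o_\mu^2 . \label{lambda}
\end{equation}
Since $Y_a=0$ for an Einstein metric, $V=\sum_\mu\lambda_\mu\sqrt{Q_\mu}\,I_{1,\mu}\,e^\mu$.

In the basis $e^a\wedge e^b$ the map $G_0$ is diagonal, and its entries are the squared differences of the eigenvalues of $L$. The $N$ entries belonging to $e^\mu\wedge e^{\hat\mu}$ are zero. The coefficient of $\eta^N$ is therefore the product of the other entries times the principal minor of $G_1$ on these $N$ bivectors. Because $G_1(e^a\wedge e^b)=We^a\wedge e^b+e^a\wedge We^b$, that block of $G_1$ is diagonal, with entries $W_{\mu\mu}+W_{\hat\mu\hat\mu}$. Hence
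\begin{equation}
K_n=\prod_{\mu<\nu}(\lambda_\mu-\lambda_\nu)^8\;\prod_{\mu}(\lambda_\mu-\lambda_0)^{4\varepsilon}\,\lambda_\mu^2\,(I_{1,\mu})^2\,\frac{X_\mu}{\Gamma_\mu}, \label{Kproduct}
\end{equation}
where $\mu$ and $\nu$ run from $1$ to $N$.

We must show that no factor other than $X_N$ vanishes identically on the horizon. At $x_N=ir_H$ each factor is a rational function of $x_1,\dots,x_{N-1}$. The factors $X_j$ with $j<N$ and $\Gamma_\mu$ are not identically zero. For the others it suffices to find a pole in the complex domain.

Fix $j<N$, give the remaining coordinates generic values, and let $\delta=x_j-x_N\to0$. Then $q-\beta/\delta$ is regular, where
\begin{equation}
\beta=\frac{b_j-b_N}{2x_N^{\varepsilon}\prod_{\nu\ne j,N}(x_N^2-x_\nu^2)}
\end{equation}
is nonzero by \eqref{generic}. Up to terms of order $\delta^{-2}$, Eq.~\eqref{Weyl} gives $k_j=k_N=-\beta\delta^{-3}$ and $s_{jN}=\tilde s_{jN}=\frac12\beta\delta^{-3}$. All other components are $O(\delta^{-2})$. Consequently
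\begin{equation}
\lambda_j\sim\lambda_N\sim6\beta^2\delta^{-6},\qquad I_1=\tr L\sim24\beta^2\delta^{-6},
\end{equation}
and every other eigenvalue of $L$, including $\lambda_0$, is $O(\delta^{-4})$. Thus $\lambda_j$, $\lambda_N$, $I_{1,j}$ and $I_{1,N}$ have poles. So does the difference between $\lambda_j$ or $\lambda_N$ and any of the other eigenvalues.

If $N\ge3$, varying $j$ accounts for every factor. If $n=5$, only $\lambda_1-\lambda_2$ remains. In that case $q=(b_1-b_2)/(x_1^2-x_2^2)$ and $o_1^2=o_2^2$, so
\begin{equation}
\lambda_1-\lambda_2=2(k_1^2-k_2^2)=\frac{16(b_1-b_2)^2(x_1^2+x_2^2)}{(x_1^2-x_2^2)^5},
\end{equation}
which is not identically zero either. Hence $K_n/X_N$ is finite and nonzero on a dense open subset of the horizon. This completes the proof of Theorem~\ref{main}.

The invariant $E_4$ has no analogue for the 5D Myers--Perry family. With rotation parameters $a_1,a_2$ and mass parameter $m$, these metrics have $X_\mu=-x_\mu^2+b_\mu+c/x_\mu^2$, where $c=-a_1^2a_2^2$, $b_1=a_1^2+a_2^2$ and $b_2=b_1-2m$. The black holes fill an open set of the parameters $(c,b_1,b_2)$. The square of any SPI is a rational function of these parameters and of $x_1,x_2$. Like the metric, it is unchanged by the exchange $(x_1,b_1)\leftrightarrow(x_2,b_2)$. If it vanishes on all the event horizons, then it vanishes on the whole irreducible hypersurface $X_2=0$. By the exchange it also vanishes on the axes $X_1=0$.

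Finally we settle the covariance of \eqref{Jn}. Reference~\cite{McN} states that it fails for generic non-vacuum 5D metrics of Weyl type D, but the differential Bianchi identity excludes this.

\begin{theorem}
For every metric in every dimension $n\ge4$, $\hat J_n=e^{-10U}J_n$.
\end{theorem}

For the Weyl tensor of an arbitrary metric, the Bianchi identity reads
\begin{equation}
\sum_{(eab)}C_{abcd;e}=\frac1{n-3}\sum_{(eab)}\left(g_{ec}D_{dab}-g_{ed}D_{cab}\right),
\end{equation}
where the sums are cyclic. Contracting it with $C^{abcd;e}$ and with $C^{abcd}$, and writing $D^2=D_{abc}D^{abc}$, gives
\begin{equation}
I_3-2I_{3a}=\frac{2D^2}{n-3},\qquad C^{abcd}C_{ebcd;a}=\tfrac14I_{1;e}-Y_e . \label{ids}
\end{equation}
By the first of these,
\begin{equation}
\frac{J_n}{n-3}=I_5-2I_1I_3+\frac{8(n-2)}{(n-3)^2}\,I_1D^2 . \label{Jnew}
\end{equation}
Let $\delta$ now denote the part of the conformal variation that is linear in $U_{;a}$. We have
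\begin{equation}
\delta C_{abcd;e}=-2U_{;e}C_{abcd}+\left(g_{ea}U^{;f}C_{fbcd}-U_{;a}C_{ebcd}\right)+\cdots,
\end{equation}
where the dots stand for the analogous terms on the indices $b$, $c$ and $d$. With \eqref{Dlaw} and the second identity in \eqref{ids}, this yields
\begin{equation}
\delta I_3=U^{;a}\left[-4I_{1;a}+8(n-2)Y_a\right],\qquad
\delta D^2=2(n-3)^2\,U^{;a}Y_a,\qquad
\delta I_5=-8I_1U^{;a}I_{1;a}.
\end{equation}
These terms cancel in \eqref{Jnew}. The cancellation holds for every metric, so $e^{10sU}J_n[e^{2sU}g]$ is independent of the parameter $s$. Comparing $s=0$ with $s=1$ proves the theorem.

\section{Conclusions}

In each dimension $n\ge4$, the single first-order invariant $K_n$ vanishes on the horizon of every black hole conformal to a stationary one with constant surface gravity, and it is nontrivial on the Kerr-NUT-(A)dS family. Because it does not depend on the cohomogeneity, it remains valid under distortions that break the axial symmetries. If $K_n$ has a simple zero at a horizon point, then for any $C^4$-close metric its nearby zero set is a single hypersurface, by the implicit function theorem. Any stationary horizon of the perturbed metric in that neighborhood coincides locally with this hypersurface.

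The zeros on rotation axes are forced by Theorem~\ref{char}. For the same reason, black holes that have an axis through every point need invariants adapted to their symmetry, such as $J_n$. Within the Kerr-(A)dS family the invariant $E_4$ removes all extra zeros, and within the 5D Myers--Perry family no SPI can do so.

We have not decided whether an analogue of $E_4$ exists for Myers--Perry black holes with $n\ge6$. For $n\ge5$, the factors in \eqref{Kproduct} may also have zeros away from the horizons and axes. It would be useful to find a universal invariant without them, as \eqref{KKerr} is in 4D.

\end{document}
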